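\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\reg}{\mathrm{I}\cup\mathrm{III}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tah}{th}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the stability criterion for periodic capillary-gravity waves}
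\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Wahl\'en proved that the sign of one index decides the spectral
stability of small periodic capillary-gravity waves in finite depth when the
Froude number is at least one. We give a short proof of their theorem. For each
Floquet exponent the eigenvalue problem is a Hermitian pencil, and such a pencil
has only real eigenvalues if its Morse indices at three increasing frequencies
are $1,2,1$. This count covers the whole spectrum at once, so that no eigenvalue
crossing has to be located or analyzed. Away from the zero Floquet exponent it
follows from a tangent-line inequality for the dispersion relation. Near zero it
follows from the sign of a $3\times3$ determinant, which also yields the
instability and the modulational criterion for smaller Froude numbers.
\end{abstract}

\maketitle
\tableofcontents

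\section{Introduction}

We consider a two-dimensional irrotational flow of an ideal fluid over a flat
bottom, with depth $h$, gravity $g$ and surface tension $T>0$. Take $h$ as the
unit of length and the wave speed $c$ as the unit of velocity. In the frame of
the wave, the elevation $\zeta$ and the surface potential $\vp$ satisfy
\begin{equation}\label{ww}
\left\{
\begin{aligned}
\zeta_t&=\zeta_x+G[\zeta]\vp,\\
\vp_t&=\vp_x-\frac{\vp_x^2}{2}
+\frac{(G[\zeta]\vp+\zeta_x\vp_x)^2}{2(1+\zeta_x^2)}
-\alpha\zeta+\beta\Big(\frac{\zeta_x}{\sqrt{1+\zeta_x^2}}\Big)_x,
\end{aligned}\right.
\qquad \alpha=\frac{gh}{c^2},\quad \beta=\frac{T}{hc^2}.
\end{equation}
Here $G[\zeta]\vp=(\phi_z-\zeta_x\phi_x)|_{z=1+\zeta}$, where $\phi$ is the
harmonic extension of $\vp$ to $0<z<1+\zeta$ with $\phi_z|_{z=0}=0$.

Small periodic waves bifurcate at the positive roots $\kappa$ of
\begin{equation*}
\Omega(\kappa)=\kappa,\qquad
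\Omega(k)\coloneqq\sqrt{(\alpha+\beta k^2)\,k\tah k}\quad(k\in\R).
\end{equation*}
For such a root we set
\begin{equation*}
e_*\coloneqq\Omega'(\kappa)=\frac12+\frac{\kappa}{\sh 2\kappa}
+\beta\kappa\tah\kappa,\qquad
\nu\coloneqq\tfrac12\Omega''(\kappa),\qquad
\rho\coloneqq\sh\kappa\ch\kappa,
\end{equation*}
and we assume that it is simple and non-resonant:
\begin{equation}\label{nr}
e_*\neq1,\qquad \Omega(j\kappa)\neq j\kappa\quad\text{for } j=2,3,\dots
\end{equation}
In the parameter regions
\[
\mathrm I=\{0<\alpha<1,\ \beta>0\},\qquad
\mathrm{III}=\{\alpha=1,\ 0<\beta<1/3\}
\]
the root is unique, \eqref{nr} holds, and $e_*>1\geq\sqrt\alpha$, $\nu>0$
(Lemma \ref{lem-disp}). In the region called II in \cite{SW} one has $\alpha>1$
and two simple roots $\kappa_1<\kappa_2$. Both satisfy \eqref{nr} under the
assumption $\kappa_2/\kappa_1\notin\mathbb N$ made there.

Under \eqref{nr}, system \eqref{ww} has a smooth family of steady solutions
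$U_\eps=(\zeta_\eps,\vp_\eps)$ which are $2\pi$-periodic in $\theta=k_\eps x$,
with
\begin{equation}\label{wave}
U_\eps=\eps U_*+\cO(\eps^2),\qquad
U_*=(\sh\kappa\cos\theta,\ \ch\kappa\sin\theta),\qquad
k_\eps=\kappa+k_2\eps^2+\cO(\eps^4);
\end{equation}
see Appendix \ref{app}. Writing a prime on the profiles for
$\p_x=k_\eps\p_\theta$, put
\[
Z=\frac{G[\zeta_\eps]\vp_\eps+\zeta_\eps'\vp_\eps'}{1+\zeta_\eps'^2},\qquad
v=\vp_\eps'-Z\zeta_\eps',\qquad d=1-v,\qquad w=\alpha-dZ',\qquad
B=\frac{\beta}{(1+\zeta_\eps'^2)^{3/2}}.
\]
By the shape derivative formula for $G$ \cite{Lannes}, the linearization of
\eqref{ww} at $U_\eps$, written in the good unknown
$(\delta\zeta,\ \delta\vp-Z\,\delta\zeta)$, is the operator
\begin{equation*}
L^\eps=\begin{pmatrix}\p_x d&G[\zeta_\eps]\\ \p_xB\p_x-w&d\,\p_x\end{pmatrix},
\end{equation*}
where products denote compositions. As in \cite{SW}, it acts on
\[
Y=H^1(\R)\times G[0]^{-1/2}L^2(\R),\qquad\text{with domain}\quad
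\Dom=H^{5/2}(\R)\times G[0]^{-1/2}H^{3/2}(\R).
\]
The wave is \emph{spectrally stable} if $\sigma(L^\eps)\subset\ii\R$, and
\emph{unstable} if $\sigma(L^\eps)$ meets the open right half-plane. For
$e_*^2\neq\alpha$, define the index
\begin{equation}\label{index}
C=\frac{\alpha\kappa^2\sh2\kappa}{2(e_*^2-\alpha)}
\Big(1+\frac{\kappa e_*}{\alpha\sh2\kappa}\Big)^2
-\frac{2\kappa k_2}{c\,\p_c\kappa}.
\end{equation}
The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}[Sun--Wahl\'en {\cite[Theorem 1.1]{SW}}]\label{thm-main}
Let $(\alpha,\beta)\in\reg$. For all sufficiently small $\eps\neq0$, the wave
$U_\eps$ is spectrally stable if $C>0$ and unstable if $C<0$.
\end{thm}

One further paragraph gives their modulational criterion, which includes
region II. Let $L^\eps_\mu=e^{-\ii\mu x}L^\eps e^{\ii\mu x}$ act on
$2\pi$-periodic functions of $\theta$.

\begin{thm}[{\cite[Theorems 1.2 and 5.1]{SW}}]\label{thm-local}
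Assume \eqref{nr} and $e_*^2\neq\alpha$. If $\nu C>0$, the spectrum of
$L_\mu^\eps$ in a fixed disc around the origin is purely imaginary for all small
$\eps$ and $\mu$. If $\nu C<0$, then for small $\eps\neq0$ the operator $L^\eps$
has unstable spectrum at distance $\cO(\eps)$ from the origin.
\end{thm}

\subsection{On the index $C$}
Since $\Omega$ is proportional to $1/c$, differentiating
$\Omega(\kappa)=\kappa$ gives $c\,\p_c\kappa=\kappa/(e_*-1)$. Hence
\eqref{index} can be written as
\begin{equation}\label{abc}
C=a+\frac{b^2}{\gamma\rho},\qquad
a\coloneqq2(1-e_*)k_2,\qquad
b\coloneqq\kappa\rho+\frac{e_*\kappa^2}{2\alpha},\qquad
\gamma\coloneqq\frac{e_*^2}{\alpha}-1.
\end{equation}
The modulational index $\tilde C$ of \cite{SW} is $2\kappa^2\nu C$. The number
$k_2$ enters our proof only through its definition in \eqref{wave}. Its closed
form, which is needed to evaluate $C$ but not to prove the theorems, was computed
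by Haragus, Truong and Wahl\'en \cite{HTW}. We refer to \cite[Section 1.1]{SW}
for the set where $C>0$.

\subsection{Background and related work}
The modulational criterion was derived formally by Djordjevi\'c and Redekopp
\cite{DR} and by Ablowitz and Segur \cite{AS}. For gravity waves, modulational
instability was proved by Bridges and Mielke \cite{BM} in finite depth, and by
Nguyen and Strauss \cite{NS}, through a Lyapunov--Schmidt reduction, in deep
water. Berti, Maspero and Ventura \cite{BMV} described all four small eigenvalues
by means of Kato's similarity transformations and a block diagonalization. With
surface tension, Hur and Yang \cite{HY} used a periodic Evans function, and Hsiao
and Maspero \cite{HM} extended the method of \cite{BMV}.

Theorem \ref{thm-main} concerns the whole spectrum, and its proof in \cite{SW}
has three parts. Resolvent estimates deal with large eigenvalues. The remaining
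nonzero crossings are classified, isolated and shown to have equal Krein
signatures. At the origin, a four-dimensional generalized kernel and a dual basis
are constructed and continued in the Floquet exponent, and the resulting matrix
is brought to block triangular form. Fan and Sun \cite{FS} have adapted this last
part to constant vorticity.

\subsection{Strategy of the proof}
We write $L_\mu^\eps u=\ii\omega u$ as $\cH(\omega)u=0$, where $\cH(\omega)$ is
affine in $\omega$ and Hermitian for real $\omega$. If its Morse indices at three
increasing real frequencies are $1,2,1$, then there is no non-real eigenvalue
$\omega$ of any size (Lemma \ref{lem-121}). For $\mu$ away from zero, it suffices
to find three such frequencies at $\eps=0$. They exist because $\Omega$ lies
above its tangent at $\kappa$. This replaces the first two parts of the proof in
\cite{SW}.

For small $\mu$ we eliminate everything except three Fourier modes of the
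potential. What remains is a $3\times3$ matrix in a fixed basis. Its leading
terms are determined by the dispersion relation, the symmetries, and two scalar
products, which give the constants $a$ and $b$ in \eqref{abc}. If $C>0$, the
Morse indices are again $1,2,1$. If $C<0$, the determinant has non-real zeros. No
Jordan chains, transported or dual bases, or block decoupling are needed, and
$G[\zeta_\eps]$ is never expanded in $\eps$.

Several ingredients come from earlier work. Lemma \ref{lem-121} is an elementary
relative of the Hamiltonian--Krein index count \cite{KKS,HK}, and the inertia of
a pencil along the real axis is used to study its eigenvalues in \cite{KM,NN}.
The facts in Lemma \ref{lem-disp} are close to those that \cite{SW} takes from
\cite{HY}. From \cite{SW} we borrow the rescaling by the Floquet exponent and the
idea of obtaining $k_2$ by differentiating the family of waves; see also
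\cite{HTW}. The computation of $b$ is a linearized form of Whitham's averaged
conservation of mass \cite{Whitham}. Reductions close to that of
Section \ref{sec-mod} appear in two recent preprints on other problems. In
\cite{Comp} the first harmonics are lifted by the translation and amplitude
derivatives of the wave, and \cite{Full} uses Schur complements and the index of
a pencil. Our contribution is the observation that one three-frequency count
settles every nonzero Floquet exponent in $\reg$, together with its short
verification. No result of these papers is used in the proofs.

\medskip
\noindent\textbf{Notation.}
We abbreviate $\sinh,\cosh,\tanh$ to $\sh,\ch,\tah$. On $\T=\R/2\pi\Z$ we use
$\ip{f}{u}=\frac1{2\pi}\int_\T\bar f\cdot u\,\mathrm d\theta$. A dot denotes
$\p_\eps$ at fixed $\theta$.

\section{Spectral preliminaries}

\subsection{The Bloch pencil}
Let $X=H^1(\T)\times H^{1/2}(\T)$ and $\cD=H^{5/2}(\T)\times H^2(\T)$. We regard
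$L^\eps_\mu$ as an operator in $X$ with domain $\cD$. With
$D_\mu=\mu-\ii k_\eps\p_\theta$ and
$J=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$, set
\begin{equation}\label{pencil}
\cH=\cH(\eps,\mu,\omega)\coloneqq J^{-1}(L_\mu^\eps-\ii\omega)=
\begin{pmatrix}
w+D_\mu BD_\mu&-\ii(dD_\mu-\omega)\\
\ii(D_\mu d-\omega)&G_\mu
\end{pmatrix}.
\end{equation}
Here $G_\mu\psi=(\phi_z-\ii\zeta_\eps'D_\mu\phi)|_{z=1+\zeta_\eps}$, where $\phi$
is periodic in $\theta$ and
\begin{equation}\label{ell}
\phi_{zz}=D_\mu^2\phi,\qquad \phi|_{z=1+\zeta_\eps}=\psi,\qquad \phi_z|_{z=0}=0.
\end{equation}
In the variable $z/(1+\zeta_\eps)$, this is a uniquely solvable elliptic problem
on a fixed strip, with coefficients smooth in $(\eps,\mu)$. Therefore $G_\mu$ is
smooth in $(\eps,\mu)$ as a map $H^2\to H^1$ and as a map
$H^{1/2}\to H^{-1/2}$. It is symmetric by Green's formula. It follows that $\cH$
is smooth in its parameters, both as an operator $\cD\to H^{1/2}\times H^1$ and
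as a bounded sesquilinear form on $X$. This form is Hermitian for real $\omega$.

At $\eps=0$, the operator $\cH$ acts on the mode $e^{\ii j\theta}$ by the matrix
\begin{equation*}
M(k,\omega)=\begin{pmatrix}\alpha+\beta k^2&-\ii(k-\omega)\\
\ii(k-\omega)&k\tah k\end{pmatrix},\qquad k=\mu+j\kappa,\qquad
\det M=\Omega(k)^2-(k-\omega)^2.
\end{equation*}
For bounded $\omega$ and large $|k|$,
\begin{equation}\label{large}
M^{-1}=\begin{pmatrix}\cO(k^{-2})&\cO(k^{-2})\\
\cO(k^{-2})&\cO(|k|^{-1})\end{pmatrix},
\qquad\text{and}\qquad
M\geq\tfrac12\diag(\beta k^2,|k|)\ \text{ if }\omega\in\R.
\end{equation}
Thus, at $\eps=0$, invertibility on $\cD$ and coercivity in the norm of $X$ can
be checked one mode at a time. Both properties persist under small changes of
$(\eps,\mu,\omega)$.

\begin{lem}\label{lem-bloch}
Let $\eps$ be small. The operators $L^\eps_\mu$, $|\mu|\leq\kappa$, have compact
resolvent. A number $\lambda\neq0$ lies in $\sigma(L^\eps)$ if and only if it is
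an eigenvalue of $L^\eps_\mu$ for some $|\mu|\leq k_\eps/2$.
\end{lem}

\begin{proof}
Since $\det M(k,\ii)\neq0$ for real $k$, the map $L^\eps_\mu+1\colon\cD\to X$ is
invertible for $\eps=0$, and hence for small $\eps$. The embedding
$\cD\subset X$ is compact, which gives the first claim.

Let $Y_0=(H^1\times H^{1/2})(\R)$ and $\Dom_0=(H^{5/2}\times H^2)(\R)$. The Bloch
transform identifies these spaces with the square integrable functions of
$\mu\in[-k_\eps/2,k_\eps/2]$ with values in $X$ and $\cD$. It turns
$L^\eps-\lambda$ into multiplication by the norm-continuous family
$L^\eps_\mu-\lambda$. So $L^\eps-\lambda\colon\Dom_0\to Y_0$ is invertible
exactly when all members of this family are.

It remains to pass from $Y_0$ to $Y$. These spaces differ only in the low
frequencies of the potential, so $Y=Y_0+\Dom$ and $\Dom\cap Y_0=\Dom_0$. Also
$L^\eps\Dom\subset Y_0$, because the second row of $L^\eps$ takes values in
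$H^{1/2}(\R)$. Hence $u\in\Dom$ and $(L^\eps-\lambda)u\in Y_0$ imply
$u\in\Dom_0$. Moreover, every $u\in\Dom$ equals $-(L^\eps-\lambda)u/\lambda$
modulo $Y_0$. These facts show that $L^\eps-\lambda$ is bijective from $\Dom$ to
$Y$ if and only if it is bijective from $\Dom_0$ to $Y_0$.
\end{proof}

\subsection{Study of the dispersion relation}

\begin{lem}\label{lem-disp}
Let $(\alpha,\beta)\in\reg$. There is $\kappa>0$ such that $\Omega(k)-k$ has the
sign of $k-\kappa$ for $k>0$. Moreover $e_*>1$, $\nu>0$, and
\begin{equation}\label{tangent}
\Omega(k)>\kappa+e_*(k-\kappa)\qquad\text{for }k>0,\ k\neq\kappa.
\end{equation}
\end{lem}

\begin{proof}
The phase speed $V=\Omega/k$ satisfies $kV'/V=\delta$, where
\[
\delta=p-q,\qquad p=\frac{\beta k^2}{\alpha+\beta k^2}\in(0,1),\qquad
q=\frac12-\frac{k}{\sh2k}\in(0,\tfrac12).
\]
We have $kp'=2p(1-p)$. Next, $k\coth k=\Gamma(k^2)$ with the strictly concave
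function $\Gamma(y)=1+\sum_{n\geq1}2y/(y+n^2\pi^2)$, and $q=y\Gamma'/\Gamma$ at
$y=k^2$. Thus $kq'=2q(1-q)+2y^2\Gamma''/\Gamma<2q(1-q)$. Since
$\Omega'=V(1+\delta)$, we obtain
\begin{equation}\label{delta}
k\delta'>2\delta(1-p-q),\qquad
k\Omega''=V\big(\delta+\delta^2+k\delta'\big)>V\delta\,(3-p-3q).
\end{equation}
By the first inequality, $\delta'>0$ at any zero of $\delta$. As $V\to\infty$ at
infinity, there is $k_m\geq0$ with $\delta<0$ on $(0,k_m)$ and $\delta>0$ on
$(k_m,\infty)$. In $\reg$ we have
$V^2=\alpha+(\beta-\alpha/3)k^2+\cO(k^4)<1$ for small $k>0$. So $V-1$ has exactly
one positive zero $\kappa$, where it changes sign, and $\kappa>k_m$. In
particular $e_*=1+\delta(\kappa)>1$.

On $(0,k_m]$ we have $\Omega'\leq V<1$, and on $(k_m,\infty)$ we have
$\Omega''>0$ by \eqref{delta}. Hence $\nu>0$, and $\Omega'-e_*$ has the sign of
$k-\kappa$. Integrating from $\kappa$ gives \eqref{tangent}.
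\end{proof}

\section{Exclusion of unstable spectrum for Floquet exponents away from zero}

In this section we prove the following statement, which does not involve $C$.

\begin{thm}\label{thm-away}
Let $(\alpha,\beta)\in\reg$ and let $K\subset(0,\kappa)$ be compact. There is
$\eps_1>0$ such that $\sigma(L_\mu^\eps)\subset\ii\R$ for all $\mu\in K$ and
$|\eps|\leq\eps_1$.
\end{thm}

Fix $\eps,\mu$ and write $\cH(\omega)=\cH(0)+\ii\omega J$. For real $\omega$, let
$n(\omega)$ be the Morse index of $\cH(\omega)$, that is, the supremum of the
dimensions of the subspaces of $\cD$ on which the form is negative definite.

\begin{lem}[Three frequencies]\label{lem-121}
Suppose that $n(\omega_-)\leq1$, $n(\omega_0)\geq2$ and $n(\omega_+)\leq1$ for
some real numbers $\omega_-<\omega_0<\omega_+$. Then
$\sigma(L_\mu^\eps)\subset\ii\R$.
\end{lem}

\begin{proof}
Otherwise $\cH(z)u=0$ for some $z\notin\R$ and $u\neq0$. For every real $\omega$
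we then have
\[
\cH(\omega)u=(\omega-z)\,\ii Ju\neq0.
\]
So the $\cH(\omega)$-orthogonal complement of $u$ in $\cD$ is a hyperplane $W$
which does not depend on $\omega$. The numbers $\ip{u}{\cH(\omega)u}$ and
$\ip{u}{\ii Ju}$ are real and $\omega-z$ is not. Hence both vanish, and $u\in W$.

We claim that $\cH(\omega)\geq0$ on $W$ whenever $n(\omega)\leq1$. Suppose that
the form is negative at some $f\in W$. Then it is nonnegative on the
$\cH(\omega)$-orthogonal complement $W'$ of $f$. The vector $u$ lies in $W'$ and
the form vanishes at $u$, so $u$ is $\cH(\omega)$-orthogonal to $W'$ by the
Cauchy--Schwarz inequality. It is also $\cH(\omega)$-orthogonal to $f$. Since
$\cD=\mathbb Cf\oplus W'$, this contradicts $\cH(\omega)u\neq0$.

Thus $\cH(\omega_-)$ and $\cH(\omega_+)$ are nonnegative on $W$, and so is their
convex combination $\cH(\omega_0)$. As $W$ is a hyperplane, $n(\omega_0)\leq1$, a
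contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-away}]
First let $\eps=0$ and fix $\mu\in(0,\kappa)$. By Lemma \ref{lem-disp},
$\det M(k,0)<0$ for $k=\mu$ and $k=\mu-\kappa$. So $\cH(0)$ is negative definite
on a two-dimensional space.

For real $\omega$, the matrix $M(k,\omega)$ is positive definite exactly when
$\omega$ lies in
\[
I(k)=\big(k-\Omega(k),\ k+\Omega(k)\big).
\]
The right endpoint of $I(\mu-\kappa)$ is $\Omega(\kappa-\mu)-(\kappa-\mu)$. By
Lemma \ref{lem-disp} it lies strictly between $(1-e_*)\mu$ and $0$. We can
therefore choose
\[
\omega_-\in I(\mu-\kappa)\qquad\text{with}\qquad (1-e_*)\mu<\omega_-<0.
\]
Then $\omega_-\in I(k)$ for every $k\in\mu+\kappa\Z$ other than $\mu$:
\begin{itemize}
\item If $k\geq\mu+\kappa$, the right endpoint of $I(k)$ is positive. By
\eqref{tangent}, the left one is less than $(1-e_*)(k-\kappa)\leq(1-e_*)\mu$.
\item If $k\leq\mu-2\kappa$, the right endpoint is positive because
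$|k|>\kappa$. The left one is less than that of $I(\mu-\kappa)$, because $\Omega$
increases with $|k|$.
\end{itemize}
The remaining block $M(\mu,\omega_-)$ has a positive upper left entry. Hence
$\cH(\omega_-)$ is coercive on the hyperplane of vectors whose second component
has mean zero. Since $I(-k)=-I(k)$, the same argument with $\kappa-\mu$ in place
of $\mu$ gives $\omega_+>0$ lying in $I(k)$ for every $k\in\mu+\kappa\Z$ other
than $\mu-\kappa$. So $\cH(\omega_+)$ is also coercive on a hyperplane.

These three properties persist for parameters near $(0,\mu)$, with the same
frequencies and subspaces. Lemma \ref{lem-121} applies there with $\omega_0=0$,
and finitely many such neighborhoods cover $\{0\}\times K$.
\end{proof}

\section{Modulational stability}\label{sec-mod}

We now treat small Floquet exponents. Theorems \ref{thm-main} and
\ref{thm-local} will be deduced from the following statement.

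\begin{thm}\label{thm-small}
Assume \eqref{nr} and $e_*^2\neq\alpha$.
\begin{enumerate}
\item If $\nu C<0$ and $0<\eta^2<-C/\nu$, then, as $\eps\to0$, the operator
$L^\eps_{\eta\eps}$ has eigenvalues
\[
\ii(1-e_*)\eta\eps\pm\eta\eps^2\sqrt{-\nu(\nu\eta^2+C)}+o(\eps^2).
\]
\item If $(\alpha,\beta)\in\reg$ and $C>0$, then
$\sigma(L^\eps_\mu)\subset\ii\R$ for all small $(\eps,\mu)$.
\item If $\nu C>0$, there is $c_0>0$ such that
$\sigma(L^\eps_\mu)\cap\{|\lambda|<c_0\}\subset\ii\R$ for all small $(\eps,\mu)$.
\end{enumerate}
\end{thm}

\subsection{Reduction to three modes}
Let $\Pi$ be the $L^2$-orthogonal projection onto the span of
\[
f_0=(0,1),\qquad f_1=(0,\ \ch\kappa\cos\theta),\qquad
f_2=(0,\ \ii\ch\kappa\sin\theta),
\]
and let $\Pi^\perp=1-\Pi$. At $(\eps,\mu,\omega)=0$, the operator
$\cH^\perp=\Pi^\perp\cH|_{\Pi^\perp\cD}$ consists of the positive scalars
$\alpha+\beta j^2\kappa^2$ for $|j|\leq1$ and the blocks $M(j\kappa,0)$ for
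$|j|\geq2$. It is invertible by \eqref{nr}, and in $\reg$ it is coercive by
Lemma \ref{lem-disp}. The same holds for small $(\eps,\mu,\omega)$, with $\omega$
real in the case of coercivity.

Consequently there is a unique $\hat f_l\in\cD$ with $\Pi\hat f_l=f_l$ and
$\Pi^\perp\cH\hat f_l=0$. It is given by
\begin{equation}\label{lift}
\hat f_l=u-(\cH^\perp)^{-1}\Pi^\perp\cH u
\qquad\text{for any }u\in\cD\text{ with }\Pi u=f_l.
\end{equation}
The Schur complement
\[
S(\eps,\mu,\omega)=\big(\ip{f_j}{\cH\hat f_l}\big)_{0\leq j,l\leq2}
\]
is smooth in all variables and holomorphic in $\omega$. By construction,
$\ii\omega$ is an eigenvalue of $L^\eps_\mu$ if and only if $\det S=0$.

For real $\omega$, the decomposition
$\cD=\operatorname{span}(\hat f_0,\hat f_1,\hat f_2)\oplus\Pi^\perp\cD$ is
$\cH$-orthogonal, and $S$ is the matrix of the form on the first summand. Hence
$S$ is Hermitian, and
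\begin{equation}\label{test}
S_{jl}=\ip{\hat f_j}{\cH u}\qquad\text{for any }u\in\cD\text{ with }\Pi u=f_l.
\end{equation}
In $\reg$, it also follows that $n(\omega)$ is the number of negative eigenvalues
of $S$.

\subsection{Analysis of the reduced matrix}
We put $\omega=(1-s)\mu$, so that $s$ is the speed of the modulation in the
laboratory frame. For $\mu\neq0$ and $s$ in a fixed large complex disc, define
\[
N(\eps,\mu,s)=P^{-1}\,S\big(\eps,\mu,(1-s)\mu\big)\,P^{-1},\qquad
P=\diag(\mu,\mu,1).
\]

\begin{prop}\label{prop-N}
The matrix $N$ extends smoothly to $\mu=0$. With $t=s-e_*$, we have
\begin{equation}\label{N0}
N(0,0,s)=\begin{pmatrix}1-s^2/\alpha&0&0\\0&*&-\rho t\\0&-\rho t&0\end{pmatrix},
\end{equation}
where the value of $*$ is not needed. As $r=|\eps|+|\mu|+|t|\to0$,
\begin{equation}\label{Nexp}
N=\begin{pmatrix}
-\gamma+\cO(r)&\cO(r)&b\eps+\cO(r^2)\\
\cO(r)&\rho\nu+\cO(r)&-\rho t+\cO(r^2)\\
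b\eps+\cO(r^2)&-\rho t+\cO(r^2)&\rho(\nu\mu^2+a\eps^2)+\cO(r^3)
\end{pmatrix}.
\end{equation}
Consequently, by \eqref{abc},
\begin{equation}\label{det}
\det N=\gamma\rho^2\big(t^2-\nu^2\mu^2-\nu C\eps^2\big)+\cO(r^3).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Symmetries.}
At $\mu=\omega=0$ we have $\cH f_0=0$. By translation invariance, $\cH$ also
annihilates $(\zeta_\eps',\ \vp_\eps'-Z\zeta_\eps')=(\zeta_\eps',v)$. The function
$v=\eps\kappa\ch\kappa\cos\theta+\cO(\eps^2)$ is even. So for $\eps\neq0$ the
projections of these two vectors span the same plane as $f_0,f_1$. By
\eqref{test}, and by continuity at $\eps=0$, all entries of $S(\eps,0,0)$ other
than $S_{22}$ vanish.

The functions $\zeta_\eps,d,w,B$ are even. Therefore the reflection
$(\zeta,\vp)(\theta)\mapsto(-\zeta,\vp)(-\theta)$ conjugates
$\cH(\eps,\mu,\omega)$ to $\cH(\eps,-\mu,-\omega)$. It fixes $f_0,f_1$ and
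changes the sign of $f_2$. At fixed $s$, the entries
$S_{02},S_{20},S_{12},S_{21}$ are thus odd in $\mu$, and the others are even. The
entries with $j,l\leq1$ are even and vanish at $\mu=0$, so they are divisible by
$\mu^2$. Hence $N$ is smooth and even in $\mu$.

Similarly, by Lemma \ref{lem-wave}, the shift $\theta\mapsto\theta+\pi$ conjugates
$\cH(\eps,\mu,\omega)$ to $\cH(-\eps,\mu,\omega)$. It changes the signs of both
$f_1$ and $f_2$, so $N_{12}$ and $N_{21}$ are even in $\eps$.

\smallskip
\textbf{Step 2: The flat surface.}
At $\eps=0$ the reduction eliminates the first component in each of the three
modes. This replaces $M(k,\omega)$ by the scalar
$m(k,\omega)=\det M(k,\omega)/(\alpha+\beta k^2)$. Hence
\begin{equation}\label{flat}
S(0,\mu,\omega)=\begin{pmatrix}m_0&0&0\\0&m_++m_-&m_+-m_-\\
0&m_+-m_-&m_++m_-\end{pmatrix},\qquad
\begin{aligned}
m_0&=m(\mu,\omega),\\
m_\pm&=\tfrac14\ch^2\!\kappa\;m(\mu\pm\kappa,\omega).
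\end{aligned}
\end{equation}
For $\omega=(1-s)\mu$ we have $m_0=(1-s^2/\alpha)\mu^2+\cO(\mu^4)$. Factoring the
difference of squares in $\det M$ and using
$\alpha+\beta\kappa^2=\kappa\coth\kappa$, we also find
\[
2m_\pm=\big(\rho+\cO(\mu)\big)\big(\Omega(\kappa\pm\mu)-\kappa\mp s\mu\big)
=\rho(\mp t\mu+\nu\mu^2)+\cO\big(\mu^2(|t|+|\mu|)\big).
\]
This proves \eqref{N0}, and \eqref{Nexp} for $\eps=0$. In view of the parities in
Step 1 and the Hermitian symmetry for real $s$, only two Taylor coefficients in
\eqref{Nexp} remain to be found. We must show that
\begin{equation}\label{two}
S_{22}(\eps,0,0)=\rho a\eps^2+\cO(\eps^3),\qquad
N_{20}(\eps,0,e_*)=b\eps+\cO(\eps^2).
\end{equation}

\smallskip
\textbf{Step 3: The coefficient $a$.}
Let $F(k,U)$ be the right-hand side of \eqref{ww} for a function $U$ of
$\theta=kx$. Then $\p_UF(k,0)=JA(k)$, where $A(k)$ acts on $e^{\ii j\theta}$ by
$M(jk,0)$. We differentiate $F(k_\eps,U_\eps)=0$ in $\eps$ and pass to the good
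unknown, which is a change of variables of the form $1+\cO(\eps)$. The vector
\[
u_\eps\coloneqq(\dot\zeta_\eps,\ \dot\vp_\eps-Z\dot\zeta_\eps)=U_*+\cO(\eps)
\]
then satisfies
\[
\cH(\eps,0,0)u_\eps=-\dot k_\eps J^{-1}\p_kF(k_\eps,U_\eps)+\cO(\eps^3)
=-2k_2\eps^2A'(\kappa)U_*+\cO(\eps^3).
\]
The second component of $u_\eps$ is odd, so $\Pi(\ii c_\eps u_\eps)=f_2$ for a
real number $c_\eps=1+\cO(\eps)$. By \eqref{lift},
\begin{equation}\label{f2}
\hat f_2=\ii c_\eps u_\eps+\cO(\eps^2)\qquad\text{at }\mu=\omega=0.
\end{equation}
Now \eqref{test} and \eqref{transv} give
\[
S_{22}(\eps,0,0)=-2k_2\eps^2\ip{U_*}{A'(\kappa)U_*}+\cO(\eps^3)
=\rho a\eps^2+\cO(\eps^3).
\]

\smallskip
\textbf{Step 4: The coefficient $b$.}
The function $\phi=\ch(\mu z)$ solves \eqref{ell} with $\psi=1+\cO(\mu^2)$.
Therefore $G_\mu1=-\ii\mu\zeta_\eps'+\cO(\mu^2)$. For $\omega=(1-e_*)\mu$,
formula \eqref{pencil} gives
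\[
\cH f_0=-\ii\mu\,(e_*-v,\ \zeta_\eps')+\cO(\mu^2).
\]
We use \eqref{test} with $u=f_0$, divide by $\mu$, and let $\mu\to0$. By
\eqref{f2} and $v+Z\zeta_\eps'=\vp_\eps'$,
\begin{align*}
N_{20}(\eps,0,e_*)&=-c_\eps\ip{u_\eps}{(e_*-v,\ \zeta_\eps')}+\cO(\eps^2)\\
&=c_\eps\Big(-e_*\ip{\dot\zeta_\eps}{1}+\ip{\dot\zeta_\eps}{\vp_\eps'}
-\ip{\dot\vp_\eps}{\zeta_\eps'}\Big)+\cO(\eps^2)\\
&=\Big(\frac{e_*\kappa^2}{2\alpha}+\frac{\kappa\rho}2+\frac{\kappa\rho}2\Big)\eps
+\cO(\eps^2),
\end{align*}
where the last line uses \eqref{mean} and \eqref{wave}. This completes
\eqref{two}.

Finally, by \eqref{Nexp}, the terms of $\det N$ of order at most two are
$-\gamma\rho^2\big(\nu(\nu\mu^2+a\eps^2)-t^2\big)-\rho\nu b^2\eps^2$. This is
\eqref{det}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-small}}
(1) Put $\mu=\eta\eps$ and $t=\eps\tau$. The function $\eps^{-2}\det N$ is
holomorphic in $\tau$. By \eqref{det}, it converges locally uniformly to
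$\gamma\rho^2\big(\tau^2-\nu(\nu\eta^2+C)\big)$ as $\eps\to0$. By Hurwitz's
theorem it has zeros $\tau=\pm\ii\sqrt{-\nu(\nu\eta^2+C)}+o(1)$. These give the
eigenvalues $\ii\omega=\ii(1-e_*-\eps\tau)\eta\eps$.

\smallskip
In (2) and (3) we may assume $\mu\neq0$. Indeed, by continuity of Riesz
projections, every eigenvalue of $L^\eps_0$ is a limit of eigenvalues of
$L^\eps_\mu$ as $\mu\to0$.

\smallskip
(2) Here $\gamma,\nu,C>0$. For real $s$, the Morse index $n((1-s)\mu)$ is the
number of negative eigenvalues of $N$. Fix $s_0\in(\sqrt\alpha,e_*)$. For
$s\neq e_*$, the lower $2\times2$ block in \eqref{N0} has negative determinant. So
$N(0,0,s)$ is invertible at $s=0$ and $s=s_0$, with one and two negative
eigenvalues respectively. These counts persist for small $(\eps,\mu)$. At $s=e_*$
we have $\det N<0$ by \eqref{det} and $N_{11}>0$ by \eqref{Nexp}, so $N$ has
exactly one negative eigenvalue. The Morse indices at $s=0,s_0,e_*$ are therefore
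$1,2,1$, and Lemma \ref{lem-121} applies.

\smallskip
(3) By \eqref{flat}, $\det S(0,0,\omega)=4m_0m_+m_-$ vanishes at $\omega=0$ to
order exactly $2+1+1=4$. By Rouch\'e's theorem, there is $c_0>0$ such that
$\det S(\eps,\mu,\cdot)$ has exactly four zeros in $|\omega|<c_0$ for small
$(\eps,\mu)$. It suffices to find four distinct real zeros $s$ of $\det N$, which
is real for real $s$. By \eqref{N0},
\[
\det N(0,0,s)=\rho^2(s-e_*)^2(s^2/\alpha-1).
\]
Fix three disjoint compact intervals centered at $-\sqrt\alpha$, $\sqrt\alpha$
and $e_*$, and let $(\eps,\mu)$ be small. Then $\det N$ has opposite signs at the
two ends of each of the first two intervals. It has the sign of $\gamma$ at both
ends of the third, and by \eqref{det} the opposite sign at its center. This gives
four real zeros. \qed

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-local}}
Theorem \ref{thm-local} follows from parts (1) and (3) of Theorem
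\ref{thm-small} and Lemma \ref{lem-bloch}.

Let now $(\alpha,\beta)\in\reg$. By Lemma \ref{lem-disp}, the hypotheses of
Theorem \ref{thm-small} hold and $\nu>0$. If $C<0$, part (1) and Lemma
\ref{lem-bloch} show that the wave is unstable. If $C>0$, part (2) gives
$\mu_0\in(0,\kappa/2)$ such that $\sigma(L^\eps_\mu)\subset\ii\R$ for
$|\eps|,|\mu|\leq\mu_0$. For small $\eps$, Theorem \ref{thm-away} with
$K=[\mu_0,2\kappa/3]$ extends this to $0\leq\mu\leq k_\eps/2$. Negative $\mu$
follow by complex conjugation. By Lemma \ref{lem-bloch},
$\sigma(L^\eps)\subset\ii\R$. \qed

\appendix
\section{Wave profiles}\label{app}

We prove here the classical facts about the waves that were used above. Fuller
expansions can be found in \cite{HTW}. Let $F$ and $A$ be as in Step 3 of the
proof of Proposition \ref{prop-N}. Since
\[
2\ip{U_*}{A(k)U_*}=(\alpha+\beta k^2)\sh^2\kappa-2k\rho+k\tah k\,\ch^2\kappa,
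\]
we have
\begin{equation}\label{transv}
\ip{U_*}{A'(\kappa)U_*}=\beta\kappa\sh^2\kappa+\tfrac12(\kappa-\rho)=\rho(e_*-1).
\end{equation}

\begin{lem}\label{lem-wave}
Assume \eqref{nr} and fix a large integer $\ell$. There is a smooth curve of
solutions $(k_\eps,U_\eps)\in\R\times H^{\ell+2}(\T)\times H^{\ell+1}(\T)$ of
$F=0$ satisfying \eqref{wave}, with $\zeta_\eps$ even and $\vp_\eps$ odd.
Moreover $k_{-\eps}=k_\eps$, $U_{-\eps}(\theta)=U_\eps(\theta+\pi)$, and
\begin{equation}\label{mean}
\ip{\zeta_\eps}{1}=-\frac{\kappa^2}{4\alpha}\,\eps^2+\cO(\eps^3).
\end{equation}
\end{lem}

\begin{proof}
Near $(\kappa,0)$, the map $J^{-1}F$ is smooth from real (even, odd) pairs in
$H^{\ell+2}\times H^{\ell+1}$ to such pairs in $H^\ell\times H^\ell$. For the
Dirichlet--Neumann operator, this follows by flattening the domain as after
\eqref{ell}. By \eqref{nr} and \eqref{large}, the derivative $A(\kappa)$ has
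kernel $\R U_*$ and range $U_*^\perp$ in these spaces. By \eqref{transv},
$A'(\kappa)U_*$ is not in this range. These are the hypotheses of the
Crandall--Rabinowitz theorem \cite{CR}. It shows that the nontrivial zeros near
$(\kappa,0)$ form a single smooth curve, with
$U_\eps-\eps U_*=\cO(\eps^2)$ orthogonal to $U_*$.

The shift by $\pi$ commutes with $F$ and changes the sign of $U_*$. Uniqueness
therefore gives the two symmetries, and with them the expansion of $k_\eps$.
Finally, the mean of the second equation in \eqref{ww} is
\[
\alpha\ip{\zeta_\eps}{1}
=\tfrac12\ip{(G[0]\vp_\eps)^2-\vp_\eps'^2}{1}+\cO(\eps^3)
=\tfrac14\kappa^2(\sh^2\kappa-\ch^2\kappa)\,\eps^2+\cO(\eps^3),
\]
which is \eqref{mean}.
\end{proof}

\end{document}
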